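# Coherence of Gray presentations without termination of interchangers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forest and Mimram proved that a Gray presentation is coherent if it terminates and its critical branchings are confluent. Their termination hypothesis includes the interchangers, and it fails whenever there is a nonempty closed string diagram. We extend their theorem to such presentations, using a computation of all automorphism groups of 2-cells in the free Gray category on a 2-polygraph. We also obtain a necessary and sufficient condition for coherence of an arbitrary Gray presentation, and characterize the Gray categories that are triequivalent to strict 3-categories. Finally, we prove the Forest–Mimram termination conjecture for Frobenius pseudomonoids.

## 1. Introduction

We use the terminology of [FM]. The 3-generators of a Gray presentation $Q$ are the oriented interchangers and the remaining, *operational*, generators. Let $G(Q)$ be the presented Gray category with all 3-cells inverted. Then $Q$ is *coherent* if parallel 3-cells of $G(Q)$ are equal.

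Composites are written in diagrammatic order. We use ";" for vertical composition of 2-cells, and juxtaposition for whiskering by 1-cells and for composition of 3-cells.

### Known results

The main theorem of Forest and Mimram is the following.

> **Theorem** [FM, §3.4]. If $Q$ is terminating and its critical branchings are confluent, then $Q$ is coherent.

It is the Gray analogue of the Squier theorem of Guiraud and Malbos for strict higher categories [GM]. Rewriting modulo [DM, Sch] instead treats interchangers as unoriented. One must then examine branchings modulo interchange, and handle the coherence of the interchangers separately.

Parallel composites of interchangers are known to agree for generators with one input and one output [Gu], for generators with one output [Ho, Thm. 4.1], and for pasting diagrams [DiV]. For generators with no wires they form braid groups [JS]. Delpeuch and Vicary [DV] decide when two arbitrary diagrams are related by interchangers, and prove that interchangers terminate on connected diagrams.

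### New results

A *scalar* is a 2-cell $\mathrm{id}_x\Rightarrow\mathrm{id}_x$. The scalars at $x$ form a braided monoidal category, whose braiding is the interchanger $X_{s,t}\colon s;t\Rrightarrow t;s$. If $Q$ has a nonempty scalar $s$, then $X_{s,s}$ is a rewriting cycle, so the theorem above does not apply. Consider the condition

$$X_{s,s}=1\quad\text{and}\quad X_{s,t}X_{t,s}=1\qquad\text{for all scalars } s,t \text{ at the same object.}\tag{S}$$

A connected component of a string diagram is *anchored* if it reaches the top or bottom boundary, and *floating* otherwise.

**Theorem A.** *Let $Q$ be a Gray presentation such that:*

1. *no rewriting sequence contains infinitely many operational steps;*
2. *every critical branching is confluent;*
3. *the source of each operational generator either is a connected diagram, or meets no floating component in any context.*

*Then $Q$ is coherent if and only if $G(Q)$ satisfies (S). Hypothesis 3 cannot be omitted.*

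The critical branchings here are exactly those of [FM]. If $Q$ terminates, it has no nonempty scalars, hence no floating components (Lemma 4). Hypothesis 3 and (S) then hold trivially, so Theorem A contains the theorem of [FM].

**Theorem B.** *In the free Gray category on any 2-polygraph, parallel 3-cells are equal if and only if they have the same underlying braid. The automorphism group of every 2-cell is an explicit iterated semidirect product of mixed braid groups, given in Theorem 9.*

Let $Q^{\rm st}$ be the strict 3-category with invertible 3-cells presented by $Q$ when interchangers are read as identities.

**Theorem C.**

1. *An arbitrary Gray presentation $Q$ is coherent if and only if $Q^{\rm st}$ is coherent and $G(Q)$ satisfies (S).*
2. *A small Gray category is triequivalent to a strict 3-category if and only if it satisfies (S).*

Every tricategory is triequivalent to a Gray category [GPS], so part 2 determines which tricategories can be strictified. That the braiding is an obstruction is classical [GPS], and the case of one object and one 1-cell is known [Ki]. The new assertion is that there is no other obstruction in general.

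**Theorem D.**

1. *The presentation of non-unital Frobenius pseudomonoids in [FM, §4.4] terminates, as conjectured there, and is therefore coherent.*
2. *The presentation of self-dualities in [FM, §4.3] is not coherent, but becomes coherent when the relations (S) are added.*

For self-dualities, [FM] proves coherence on diagrams without floating components. For unital Frobenius pseudomonoids, [DuV] proves coherence on connected acyclic diagrams with boundary. Termination of the smaller system of four Frobenius and (co)associativity rules is proved in [BGKSZ].

## 2. Moves and braids

Fix a 2-polygraph. A *diagram* is a 2-cell of the free sesquicategory on it, that is, a composable sequence of layers $l_i\alpha_ir_i$ for $1\le i\le n$, drawn from top to bottom. The $i$-th *vertex* $\alpha_i$ has $a_i$ inputs, $b_i$ outputs and *offset* $d_i=|l_i|$. A *context* is an expression $C[-]=\chi;(l-r);\chi'$.

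A *move* is an interchange step. The move $\sigma_i$ exchanges vertices $i$ and $i+1$. It applies exactly when the upper vertex lies to the left of the lower one:
$$d_{i+1}\ge d_i+b_i .$$
The descending vertex keeps its offset, and the rising one gets offset $d_{i+1}-b_i+a_i$.

A *path* is a sequence of moves, and its target is a *reduct* of its source. A diagram is *normal* if no move applies.

**Lemma 1.** *Let $i\ne j$. Each side of the braid relation between $\sigma_i$ and $\sigma_j$ applies to a diagram if and only if both $\sigma_i$ and $\sigma_j$ apply. The two sides then have the same target.*

*Proof.* This is clear if $|i-j|>1$. Otherwise take $i=1$, $j=2$. The two moves apply when (I) $d_2\ge d_1+b_1$ and (II) $d_3\ge d_2+b_2$.

The three steps of $\sigma_1\sigma_2\sigma_1$ require (I), $d_3\ge d_1+b_1$, and (II). Those of $\sigma_2\sigma_1\sigma_2$ require (II), $d_3-b_2+a_2\ge d_1+b_1$, and (I). In each case the middle condition follows from the other two, and the final offsets agree. ∎

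Let $\mathcal X$ be the groupoid generated by moves, modulo these squares and hexagons. They are precisely the whiskered independence and naturality relations of [FM] between interchangers. Thus $\mathcal X$ is the groupoid of 2-cells and 3-cells of the free Gray category. The symbols $\cong$ and $\operatorname{Aut}$ refer to $\mathcal X$. An arrow $\ell$ between diagrams with $n$ vertices has an underlying braid $\beta(\ell)\in B_n$.

We use Garside's theorem: the positive braid monoid $B_n^+$ embeds in $B_n$, and any two of its elements have a least upper bound $x\vee y$ for the prefix order [KT, Ch. 6].

**Lemma 2.** *Every arrow of $\mathcal X$ has the form $FG^{-1}$ with $F,G$ paths. In particular, isomorphic diagrams have a common reduct. The functor $\beta$ is faithful.*

*Proof.* By Lemma 1, whether a positive word applies to a diagram, and the arrow it defines, depend only on its class in $B_n^+$.

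We claim that if $x$ and $y$ apply, so does $z=x\vee y$. Induct on the length of $z$. We may assume that $x$ begins with $\sigma_i$ and $y$ with $\sigma_j$. Then $w=\sigma_i\vee\sigma_j$ applies by Lemma 1, and is a prefix of $z$. Cancelling the common prefix $\sigma_i$ and using induction shows that $x\vee w$ applies. Likewise $y\vee w$ applies. Cancelling $w$ and using induction shows that $z=(x\vee w)\vee(y\vee w)$ applies.

Hence any two paths with the same source extend to equal arrows, which gives the first assertion. If a loop $FG^{-1}$ has trivial braid, then $F$ and $G$ have the same source and the same class in $B_n^+$, so $F=G$. ∎

We shall use two operations on paths.

**Restriction.** Moves preserve the graph of vertices and wires, so we can follow these along an arrow. We may erase some wires, and some vertices together with their incident wires. A move between two retained vertices restricts to a move, and any other move restricts to an identity. On braids this deletes strands, so restriction is well defined on $\mathcal X$ by Lemma 2. Labels do not affect which moves apply, and we forget them when erasing would violate typing.

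**Substitution.** Let $\Box$ be a new generator parallel to a diagram $\lambda$. A path $C[\Box]\to C'[\Box]$ gives a path $C[\lambda]\to C'[\lambda]$, since interchangers of composite diagrams are composites of moves. For a 3-cell $R\colon\lambda\Rrightarrow\rho$ of $G(Q)$, the paths obtained from $\lambda$ and $\rho$ form a commutative square with $C[R]$ and $C'[R]$. This follows move by move from naturality of interchangers and the exchange law for 3-cells.

## 3. Standard diagrams

A *skeleton* is either a diagram whose components are all anchored, or a nonempty connected scalar. We call these *anchored* and *closed* skeletons. We use the termination theorem of [DV]: **there is no infinite path starting from a skeleton.** The graph below, and the decomposition into nested components, adapt their analysis of faces.

### The gap graph

Let $K$ be a diagram with $n$ vertices. *Level* $i$, for $0\le i\le n$, lies below the first $i$ vertices and above the rest. The wires at a level cut it into gaps, numbered from $0$ on the left.

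The directed graph $\Gamma(K)$ has a node $(i,j)$ for gap $j$ at level $i$. For $1\le i\le n$, its edges are

- $(i-1,j)\to(i,j)$ for $j\le d_i$, going down on the left of vertex $i$;
- $(i,j)\to(i-1,j-b_i+a_i)$ for $j\ge d_i+b_i$, going up on its right.

We draw $\Gamma(K)$ in the complement of $K$. A *sink* is a node with no outgoing edge.

If $K$ is a closed skeleton, levels $0$ and $n$ have one node each, the *top* and *bottom* nodes, and every other level has a wire. Going down through the leftmost gaps and up through the rightmost gaps gives a directed cycle, the *circuit*.

**Lemma 3.** *Let $K$ be a skeleton.*

1. *Ignoring directions, $\Gamma(K)$ is a forest if $K$ is anchored, and has the circuit as its only cycle if $K$ is closed.*
2. *If $\sigma_i$ applies to $K$, there is no sink at level $i$. If $K$ is normal, every node has at most one outgoing edge.*

*Proof.* (1) At a highest node of a simple cycle, both edges of the cycle lead to the next level. They pass on opposite sides of a vertex, which the cycle therefore encloses. The whole component of that vertex is enclosed, so it is floating.

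If $K$ is closed, every cycle thus encloses $K$ and so contains the top node. Deleting that node leaves a forest. Since it has degree two, there is only one cycle.

(2) The node $(i,j)$ has an outgoing edge downward exactly when $i<n$ and $j\le d_{i+1}$. It has one upward exactly when $i>0$ and $j\ge d_i+b_i$. Compare these with the condition for $\sigma_i$. ∎

Suppose $K$ is a union of components of a larger diagram. Each other vertex has a *position*, which is a node of $\Gamma(K)$. Each other wire traces a walk in $\Gamma(K)$ that is monotone in height. From the definitions:

> $(*)$ A move between a vertex of $K$ and another vertex $w$ carries the position of $w$ along one edge, in the direction of that edge. A move between two vertices outside $K$ changes no position.

### Gathering floating components

Given scalars $s_x$ indexed by nodes of $\Gamma(K)$, let $K\langle s_x\rangle$ be the diagram obtained by inserting $s_x$ in the gap $x$. Scalars at the same level are placed one after another, with those further right placed higher.

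**Lemma 4.** *Let $K$ be the anchored part of a diagram $\phi$. Alternatively, let $\phi$ be a nonempty scalar and $K$ the component of its top vertex. Then $\phi\cong K'\langle s_x\rangle$, where $K'$ is a normal reduct of $K$, and each nonempty $s_x$ is at a sink or, in the second case, at the bottom node.*

*Proof.* The rest of $\phi$ is floating. Its positions and walks lie in a forest $\Gamma'\subseteq\Gamma(K)$. In the first case take all of $\Gamma(K)$, and in the second delete the top node.

Vertices at the same level of $K$ but in different gaps are separated by a wire of $K$. Moves and inverse moves can therefore interleave them in any way.

Let $x$ be a leaf of $\Gamma'$, with edge $e$. Suppose that $e$ joins $x$ to the level below, passing the vertex $v$ of $K$; the other case is symmetric. Make the vertices at $x$ the lowest ones of their level. Since $x$ is a leaf, they form a block with no input wires, and all its output wires follow $e$. So the block lies on one side of $v$ and can be interchanged with $v$ on that side. We may now delete $x$ and $e$ from $\Gamma'$.

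Repeat until $\Gamma'$ has no edges. This gives $\phi\cong K\langle s_x\rangle$ for some scalars $s_x$.

In the same way, an inserted scalar can be slid along any edge in either direction. If $\sigma_i$ applies to $K$, Lemma 3(2) lets us slide all scalars off level $i$ and then perform that move. By termination we can make $K$ normal.

Finally, every finite directed tree has a sink. Slide each scalar to a sink, or to the bottom node if it lies in the component of the circuit. ∎

Call $K\langle s_x\rangle$ *settled* if $K$ is a normal skeleton and scalars are inserted only at sinks. A *prime* is a settled diagram with closed skeleton. By repeated use of Lemma 4, every scalar is isomorphic to a composite $p_1;\dots;p_k$ of primes.

Recursively, a scalar is *standard* if it is a composite of $k\ge0$ primes whose inserted scalars are standard. A diagram is *standard* if it is settled, with anchored skeleton and standard inserted scalars. The two notions agree on scalars.

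**Lemma 5.** *Every move from a settled diagram $K\langle s_x\rangle$ takes place inside one $s_x$. Hence its reducts are the diagrams $K\langle s'_x\rangle$ with $s'_x$ a reduct of $s_x$.*

*Proof.* A move between two vertices of $K$ would contradict normality. A move between a vertex of $K$ and one of $s_x$ would contradict $(*)$, as $x$ is a sink. Of two scalars at the same level, the upper one is to the right of a wire separating them, so no move exchanges their vertices. ∎

**Lemma 6.** *Let $p$ be a prime with skeleton $K$ and vertex set $V$, and let $\psi$ be a reduct of $C[p]$.*

1. *The restriction of $\psi$ to $V$ is a prime $p'$ with skeleton $K$. The positions and walks of all vertices and wires outside $p'$ lie on the circuit of $\Gamma(K)$.*
2. *$\psi$ has a reduct of the form $C'[p']$.*

*Proof.* (1) The first claim is Lemma 5. Vertices outside $V$ start at the top or bottom node. By $(*)$ and Lemma 3(2), they never leave the circuit. The walk of an outside wire is simple and has both ends on the only cycle of $\Gamma(K)$, so it stays on that cycle.

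(2) We may assume $|V|\ge2$. Then $K$ has at least two vertices, because a closed skeleton with one vertex has no sink. An outside vertex whose height lies between the top and bottom of $K$ is in a leftmost or a rightmost gap. Call it a *left* or *right* vertex accordingly.

By (1), the lowest left vertex and its output wires lie to the left of the next vertex, which is either in $V$ or a right vertex. So we can move it down repeatedly until it is below $K$. Remove all left vertices in this way. Symmetrically, move all right vertices above $K$, starting with the highest. Now $V$ is consecutive, and by (1) every other wire passes entirely to its left or right. ∎

**Proposition 7.** *Every diagram has a standard reduct.*

*Proof.* By Lemmas 4, 2 and 5, every diagram has a settled reduct with anchored skeleton. It thus suffices to treat a scalar $s$. We induct on the number of vertices, over all 2-polygraphs.

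Write $s\cong p_1;\dots;p_k$ with the $p_i$ prime. If every $p_i$ has one vertex, then $s$ has no wires and is already standard.

Otherwise, Lemmas 2 and 6 give a reduct $C[p]$ of $s$, where $p$ is a prime with at least two vertices. By induction we may assume that the scalars inserted in $p$ are standard. For a new scalar generator $\Box$, the diagram $C[\Box]$ has a standard reduct by induction, and $\Box$ is one of its primes. Substituting $p$ for $\Box$ gives a standard reduct of $C[p]$. ∎

## 4. Automorphism groups

**Lemma 8.** *Let $p$ be a prime with vertex set $V$ and top vertex $r$. Let $\ell\in\operatorname{Aut}(C[p])$ fix every vertex. Let $\ell'$ be the restriction that erases all of $p$ except $r$. If $\ell'$ and $\ell|_V$ are identities, so is $\ell$.*

*Proof.* Assume $|V|\ge2$. View a braid as a motion of points in the plane, where the descending point in $\sigma_i$ passes on the left. Say that a braid word *respects* a linear order on the points if the smaller point passes on the left at every crossing. Such a braid can be realized with each point moving on its own vertical line. Hence two words respecting the same order and inducing the same permutation give the same braid.

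For a reduct $\psi$ of $C[p]$, let $h_\psi$ be the braid that lifts the other vertices of $V$, in order, to just below $r$. They pass to the right of left vertices and to the left of right vertices, in the sense of Lemma 6.

For a path $F\colon\psi\to\psi'$, let $\hat\beta(F)$ be obtained from $\beta(F')$ by replacing the strand $r$ with a tube containing $\beta(F|_V)$. We claim that
$$\beta(F)\,h_{\psi'}=h_\psi\,\hat\beta(F).\tag{1}$$

It suffices to consider one move, in which $u$ descends on the left of $v$. Lemma 6(1) and $(*)$ give the following facts, where "left" and "right" refer to either $\psi$ or $\psi'$:

- no vertex is both left and right;
- if $u\notin V$ and $v\in V$, then $u$ is left;
- if $u\in V$ and $v\notin V$, then $v$ is right;
- it is impossible that $u$ is right and $v$ is left.

So there is a linear order in which left vertices precede $V$, $V$ precedes right vertices, and $u<v$. Both sides of (1) respect this order and induce the same permutation. This proves (1).

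Write $\ell=FG^{-1}$. The paths $F$ and $G$ identify the vertices of their common target in the same way, and the hypotheses give $\hat\beta(F)=\hat\beta(G)$. By (1), $\beta(F)=\beta(G)$, so $\ell=1$ by Lemma 2. ∎

The *mixed braid group* $B_{k_1,\dots,k_m}$ is the preimage of $S_{k_1}\times\dots\times S_{k_m}$ in $B_{k_1+\dots+k_m}$.

**Theorem 9.**

1. *For every settled diagram, in particular for every prime,*
$$\operatorname{Aut}(K\langle s_x\rangle)\cong\prod_x\operatorname{Aut}(s_x).$$
2. *If $q_1,\dots,q_m$ are pairwise non-isomorphic primes at the same object, then*
$$\operatorname{Aut}(q_1^{k_1};\dots;q_m^{k_m})\cong\Big(\prod_j\operatorname{Aut}(q_j)^{k_j}\Big)\rtimes B_{k_1,\dots,k_m}.$$
*The braid group permutes the factors, and is realized by the interchangers between primes.*
3. *Isomorphic standard diagrams differ only in the order of the primes in their inserted scalars, at each depth.*

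*Proof.* (1) Write an automorphism as $FG^{-1}$. By Lemma 5, and since moves in different scalars commute, it is a product of automorphisms of the $s_x$. Restriction recovers the factors.

(2) Let $\psi$ be a reduct of a composite of primes $p_1;\dots;p_k$, with vertex sets $V_i$. The partition into the $V_i$ can be read from $\psi$ alone. Indeed, by Lemma 6(1), the component of the top vertex of $\psi$ is the skeleton $K$ of some $p_i$. The set $V_i$ consists of the vertices of $K$ and those whose position is off the circuit of $\Gamma(K)$. Erase $V_i$ and repeat.

Consequently, an isomorphism $\ell=FG^{-1}$ between two composites of primes matches their primes bijectively. It restricts to isomorphisms between matched primes, and these preserve top vertices. Restricting $\ell$ to the top vertices of the primes also gives a braid in $B_k$.

These restrictions define a homomorphism from the left side of (2) to the right side. It is surjective, since automorphisms of the primes and interchangers between primes realize the two factors.

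Let $\ell$ be in the kernel. It fixes every vertex. Let $\ell_j$ be its restriction in which each of the first $j$ primes is cut down to its top vertex. Then $\ell_k=1$ by Lemma 2, and $\ell_j=1$ implies $\ell_{j-1}=1$ by Lemma 8. So $\ell=\ell_0=1$.

(3) Take two isomorphic settled diagrams, either both primes or both with anchored skeleton. By Lemmas 2 and 5, they have the same skeleton and isomorphic scalars at each sink. Isomorphic composites of primes have matching primes, as shown in (2). Induct on the number of vertices. ∎

Lemma 2, Proposition 7 and Theorem 9 prove Theorem B.

**Corollary 10.** *Interpret the 2-polygraph in a Gray category satisfying (S). Then all arrows $\phi\to\psi$ of $\mathcal X$ have the same value, denoted $\kappa_{\phi,\psi}$.*

*Proof.* By Theorem 9 and induction, every automorphism is a product of conjugates of whiskered elements of the groups $B_{k_1,\dots,k_m}$. Since $X_{s,t}X_{t,s}=1$, the value of such an element depends only on its permutation. That permutation is a product of transpositions of adjacent equal primes, and these have value $X_{q,q}=1$. ∎

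## 5. Proof of Theorem A

Coherence clearly implies (S). Assume (S), so that Corollary 10 applies in $G(Q)$.

The critical pair lemma [FM, §3.4] needs no termination hypothesis. With hypothesis 2, it shows that any two rewriting steps $S,S'$ with the same source extend to rewriting sequences with $SF=S'F'$ in $G(Q)$.

**A well-founded order.** Write $\phi\ge\psi$ if $\phi$ rewrites to $\psi$, and $\phi>\psi$ if moreover $\psi\not\ge\phi$. Each isomorphism class of $\mathcal X$ is finite, because the source and the multiset of generators are fixed. Hypothesis 1 therefore makes $>$ well-founded.

Hypothesis 1 also shows that rewriting cycles consist of moves. So operational steps strictly decrease. So does every *irreversible* move, meaning one that lies on no closed path.

**A normalization.** Choose a standard diagram $\phi^\circ$ in the isomorphism class of each $\phi$, depending only on the class. It is a reduct of $\phi$, by Proposition 7 and Theorem 9(3), since the interchangers that permute primes are paths.

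If $\phi^\circ$ admits an operational step, choose one, $S^\circ\colon\phi^\circ\Rrightarrow\chi$, again depending only on the class. Define recursively
$$\nu(\phi)=\kappa_{\phi,\phi^\circ}\,S^\circ\,\nu(\chi).$$
Otherwise put $\nu(\phi)=\kappa_{\phi,\phi^\circ}$.

Call a 3-cell $F\colon\phi\Rrightarrow\psi$ *good* if $F\,\nu(\psi)=\nu(\phi)$. Moves and the chosen steps $S^\circ$ are good. Good 3-cells are closed under composition and inverses, and parallel good 3-cells are equal. It remains to prove that every operational step is good.

We induct on its source $\phi$. Assume that all steps with source $<\phi$ are good. Local confluence then gives:

> $(**)$ Let $S,S'$ be steps with a common source and with targets $<\phi$. If $S'$ is good, so is $S$.

Indeed, $SF=S'F'$, where $F$ and $F'$ are good by induction.

**Standardizing the context.** Let the step be $C[R]$, with $R\colon\lambda\Rrightarrow\rho$ operational. The diagram $\lambda$ has a vertex, since otherwise $R$ could be applied forever.

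Let $\Box$ be a new generator parallel to $\lambda$. By substitution, a path $C[\Box]\to C'[\Box]$ gives $C'[\lambda]\le C[\lambda]$, and $C[R]$ is good if and only if $C'[R]$ is. By Proposition 7 we may therefore assume that $C[\Box]$ is standard and $C[\lambda]\le\phi$.

The vertex $\Box$ belongs to a skeleton $K$ of this standard diagram, either the anchored one or that of a prime at some depth. Substituting $\lambda$ replaces the block $K\langle s_x\rangle$ by $L\langle s_x\rangle$, where $L$ is $K$ with $\lambda$ in place of $\Box$.

By hypothesis 3, $L$ is a skeleton of the same kind as $K$. This is clear if $\lambda$ is connected. In the other case every vertex and wire of $\lambda$ is anchored, so $\Box$ is anchored, and so is all of $L$.

No nonempty $s_x$ lies on a cycle of $\Gamma(L)$. In the anchored case there is no cycle. In the closed case $x$ was a sink of $\Gamma(K)$, so it is neither a leftmost nor a rightmost gap.

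**Case 1: $L\langle s_x\rangle$ is not settled.** We find an irreversible move from $C[\lambda]$.

Suppose some nonempty $s_x$ is at a node with an outgoing edge downward. Then so is the leftmost nonempty scalar of that level, which is also the lowest. Its last vertex can be moved past the next vertex of $L$. For an outgoing edge upward, use the first vertex of the rightmost nonempty scalar instead.

Otherwise all nonempty $s_x$ are at sinks, and some move $\sigma_i$ applies to $L$. By Lemma 3(2), nothing is inserted at level $i$, so this move applies to $C[\lambda]$.

Suppose the move just found lay on a closed path. A power of that path fixes every vertex. Its restriction to $L$ is a closed path, hence empty by termination for skeletons. This excludes a move within $L$. By $(*)$, the position of each other vertex then traces a closed directed walk in $\Gamma(L)$. Such a walk uses only edges lying on cycles, which excludes the other kind of move.

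The move is thus irreversible, and its target is $<\phi$. It is good, so $C[R]$ is good by $(**)$.

**Case 2: $L\langle s_x\rangle$ is settled.** Then $C[\lambda]$ is standard, and its primes correspond to those of $C[\Box]$. By Theorem 9(3), permuting primes turns $C[\lambda]$ into $\phi^\circ$. These permutations come from a path starting at $C[\Box]$, so we may assume $C[\lambda]=\phi^\circ$. Now apply $(**)$ to $C[R]$ and $S^\circ$.

This completes the induction, and $Q$ is coherent.

**Hypothesis 3 cannot be omitted.** Take one object, no 1-generators, three scalar generators $a,b,c$, and operational generators
$$U\colon a;b\Rrightarrow c,\qquad V\colon b;a\Rrightarrow c.$$
Impose the relations (S), together with $(U;a)X_{c,a}=a;V$ and $(V;b)X_{c,b}=b;U$.

Hypothesis 1 holds by counting vertices. Up to symmetry, the critical branchings are $(U,X_{a,b})$, $(V,X_{b,a})$, and the overlaps of $U$ and $V$ at $a;b;a$ and $b;a;b$. The first two are confluent by (S), for example because $X_{a,b}X_{b,a}U=U$. The last two are confluent by the added relations.

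However, the 2-cells connected to $c$ in $G(Q)$ are just $a;b$, $b;a$ and $c$. The only nontrivial relations there say that $X_{a,b}$ and $X_{b,a}$ are inverse. So the loop $U^{-1}X_{a,b}V$ has infinite order. ∎

**Remark.** In Theorem A it suffices to check (S) on standard primes to which no operational step applies. Every scalar rewrites to a composite of these, and (S) passes to composites and isomorphic scalars by the braiding axioms.

For example, take $u\colon\mathrm{id}\Rightarrow f$, $v\colon f\Rightarrow\mathrm{id}$ and the single rule $u;v\Rrightarrow\mathrm{id}$. There are no critical branchings and no such primes. The presentation is therefore coherent, although it does not terminate.

## 6. Proof of Theorem C

**Lemma 11.** *Let $T$ be a Gray category satisfying (S) whose underlying sesquicategory is free on a 2-polygraph. The universal Gray functor from $T$ to a strict 3-category is bijective on objects and 1-cells, surjective on 2-cells, and bijective on the 3-cells between any two given 2-cells.*

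*Proof.* By Corollary 10, the cells $\kappa_{\phi,\psi}$ are closed under composition, inverses and whiskering. They include all interchangers, and $\kappa_{\phi,\phi}=1$.

Identify diagrams that are isomorphic in $\mathcal X$. Identify each 3-cell $F\colon\phi\Rrightarrow\psi$ with all the cells $\kappa_{\phi',\phi}F\kappa_{\psi,\psi'}$. A class of 3-cells then has exactly one representative for each choice of representatives of its source and target.

Composition of 3-cells and whiskering by 1-cells descend to classes. Whiskering by 2-cells descends by the exchange law for 3-cells. The quotient is a Gray category whose interchangers are identities, that is, a strict 3-category. Every Gray functor to a strict 3-category sends the cells $\kappa$ to identities, so it factors uniquely through this quotient. ∎

*Proof of part 1.* Let $Q^+$ be $Q$ with the relations (S) added. Then $(Q^+)^{\rm st}=Q^{\rm st}$. Lemma 11, applied to $G(Q^+)$, shows that
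$$Q^+\text{ is coherent}\iff Q^{\rm st}\text{ is coherent}.\tag{2}$$
Coherence of $Q$ implies (S), and (S) implies $G(Q)=G(Q^+)$. The result follows. ∎

*Proof of part 2.* A triequivalence induces braided monoidal equivalences between categories of scalars [GPS]. Such equivalences preserve and reflect (S), and strict 3-categories satisfy (S). This proves necessity.

Conversely, let $T$ satisfy (S). Form a 2-polygraph with the same objects as $T$ and one 1-generator for each 1-cell of $T$. For parallel words $f,g$, give it one generator $f\Rightarrow g$ for each 2-cell of $T$ between their composites.

Let $T'$ have the free sesquicategory on this polygraph as its underlying sesquicategory. Its 3-cells $\phi\Rrightarrow\psi$ are the 3-cells of $T$ between the values of $\phi$ and $\psi$, with operations and interchangers taken from $T$. Then $T'$ is a Gray category satisfying (S).

Evaluation $T'\to T$ is bijective on objects, locally surjective on 1-cells and 2-cells, and locally bijective on 3-cells. It is therefore a triequivalence. By Lemma 11, so is the functor from $T'$ to its strict quotient. ∎

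Guiraud and Malbos prove that a convergent strict polygraph becomes coherent once a confluence diagram is imposed for each critical branching [GM, Prop. 4.3.4]. With (2), this gives a criterion in which interchangers are not oriented at all.

**Corollary 12.** *Suppose the strict 3-polygraph of operational generators of $Q$ terminates, and each of its critical branchings has a confluence diagram that commutes in $Q^{\rm st}$. Then $Q^+$ is coherent.*

## 7. Proof of Theorem D

Both presentations have one object and one 1-generator. In a layer, a numeral denotes that many wires.

### Frobenius pseudomonoids

The generators are $\mu\colon2\Rightarrow1$ and $\delta\colon1\Rightarrow2$. The six operational rules of [FM, §4.4] appear in the first column of the table below.

Label the gaps of a diagram by real numbers, strictly increasing from left to right at each level, so that $\delta$ inserts one label and $\mu$ deletes one. Such a labelling exists: label the top level, and at each $\delta$ choose a number between the two neighbouring labels.

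Each vertex now carries an increasing triple, consisting of the labels on its left, between its two legs, and on its right. We write this triple as a subscript. Moves and inverse moves transport the labelling without changing any triple.

Each rule also transports the labelling, as shown in the table, where $x<y<z<w$. The labels on the boundary of the rule are unchanged, and no new label is introduced. Put
$$\Phi=\sum_{\mu\text{-vertices}}(\text{right label})-\sum_{\delta\text{-vertices}}(\text{left label}),\qquad \Psi=\sum_{\delta\text{-vertices}}(\text{right label}).$$

| Rule | Before | After | Change in $\Phi$ |
|---|---|---|---|
| $(\delta1);(1\mu)\Rrightarrow\mu;\delta$ | $\delta_{xyz},\mu_{yzw}$ | $\mu_{xzw},\delta_{xyw}$ | $0$ |
| $(1\delta);(\mu1)\Rrightarrow\mu;\delta$ | $\delta_{yzw},\mu_{xyz}$ | $\mu_{xyw},\delta_{xzw}$ | $(w-z)+(y-x)$ |
| $(\mu1);\mu\Rrightarrow(1\mu);\mu$ | $\mu_{xyz},\mu_{xzw}$ | $\mu_{yzw},\mu_{xyw}$ | $w-z$ |
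| $\delta;(1\delta)\Rrightarrow\delta;(\delta1)$ | $\delta_{xyw},\delta_{yzw}$ | $\delta_{xzw},\delta_{xyz}$ | $y-x$ |
| $(1\delta);(1\mu);\mu\Rrightarrow\mu;\delta;\mu$ | $\delta_{yzw},\mu_{yzw},\mu_{xyw}$ | $\mu_{xyw},\delta_{xzw},\mu_{xzw}$ | $y-x$ |
| $\delta;(\delta1);(\mu1)\Rrightarrow\delta;\mu;\delta$ | $\delta_{xzw},\delta_{xyz},\mu_{xyz}$ | $\delta_{xyw},\mu_{xyw},\delta_{xzw}$ | $w-z$ |

The first rule increases $\Psi$ by $w-z$. Hence every operational step strictly increases $(\Phi,\Psi)$ lexicographically.

Along a rewriting sequence the number of vertices is constant, and the labels come from a fixed finite set. So $(\Phi,\Psi)$ takes finitely many values. There are thus only finitely many operational steps, even if inverse moves are allowed.

Every generator has an input, so every diagram is anchored and moves terminate. The presentation therefore terminates. Forest and Mimram show that its nineteen critical branchings are confluent [FM, §4.4], so it is coherent. ∎

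### Self-dualities

The generators are $\eta\colon0\Rightarrow2$ and $\varepsilon\colon2\Rightarrow0$, with rules
$$N\colon(\eta1);(1\varepsilon)\Rrightarrow\mathrm{id},\qquad N'\colon(1\eta);(\varepsilon1)\Rrightarrow\mathrm{id}.$$
There are two swallowtail relations, with sources $(1\eta1);(\varepsilon2);\varepsilon$ and $\eta;(2\eta);(1\varepsilon1)$. Each says that applying $N'$ equals exchanging the two like vertices and then applying $N$.

The strict 3-polygraph terminates, since both rules delete vertices. Its critical branchings are exactly the two filled by the swallowtail relations. They are those critical branchings of the main counterexample of [GM, §5] that do not involve its third 2-generator. By Corollary 12, adding (S) makes the presentation coherent.

To see that it is not coherent without (S), give each vertex the sign $(-1)^{\text{offset}}$. Moves preserve signs. Assign to a move the product of the signs of its two vertices, to an $N$-step the number $0$, and to an $N'$-step the number $1$. Extend this weight additively to composites and inverses. It is invariant under whiskering, and it respects every relation:

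- In an independence relation or a hexagon, both sides use the same rules and exchange the same pairs of vertices.
- In naturality for $N$ or $N'$, the two vertices of the source have opposite signs, so passing both has weight $0$.
- In a swallowtail relation the exchanged vertices have the same sign, so both sides have weight $1$.

The weight is therefore well defined on $G(Q)$. For the circle $o=\eta;\varepsilon$, the loop $X_{o,o}$ has weight $4$, so it has infinite order. ∎
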